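\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Square-root proximity for Integer Programming\\ using subset sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $x^*$ be an optimal vertex of the LP-relaxation of
$\max\{c^Tx : Ax=b,\ 0\leq x\leq u,\ x\in\Z^n\}$ and let $z^*$ be a closest
optimal integer solution. Eisenbrand and Weismantel proved that
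$\|z^*-x^*\|_1\leq m(2m\Delta+1)^m$ if $A$ has $m$ rows and entries of absolute
value at most $\Delta$. Write this distance as $d_1+d_2+\cdots$, where
$d_1\geq d_2\geq\cdots$ are the contributions of the different column vectors
of $A$. We prove the weighted inequality
\[
  d_1+2d_2+3d_3+\cdots\ \leq\ \mathrm{poly}(m)\cdot D,
\]
where $D\leq m^{m/2}\Delta^m$ is the largest absolute value of an $m\times m$
minor of $A$. Hence $z^*$ and $x^*$ differ on only $\mathrm{poly}(m)\sqrt D$
different columns. For $0/1$ programs without repeated columns, the exponent of
$\Delta$ in the $\ell_1$-distance drops from $m$ to $m/2$.

Conversely, all integers $d_1\geq d_2\geq\cdots$ with $\sum_j jd_j<\Delta^m$
occur as such contributions. For fixed $m$, our bounds are therefore optimal up
to constant factors.
\end{abstract}

\section{Introduction}

A \emph{proximity theorem} says that an integer program has an optimal solution
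near a given optimal solution of its LP-relaxation. We are concerned with
feasible integer programs
\begin{equation}\label{eq:ip}
  \max\{c^Tx : Ax=b,\ 0\leq x\leq u,\ x\in\Z^n\}
\end{equation}
with integral data, where $A\in\Z^{m\times n}$ has rank $m$ and columns
$a_1,\dots,a_n$. We write $\Delta$ for a bound on the absolute values of the
entries of $A$, and $D$ for the largest absolute value of an $m\times m$ minor.
Hadamard's inequality gives $D\leq m^{m/2}\Delta^m$. Throughout, $x^*$ is an
optimal vertex of the relaxation and $z^*$ is an optimal solution of
\eqref{eq:ip} that is closest to $x^*$ in the $\ell_1$-norm.

The classical bound of Cook et al.~\cite{CGST} grows with $n$. Eisenbrand and
Weismantel~\cite{EW} removed this dependence with the Steinitz lemma. They showed
\begin{equation}\label{eq:ew}
  \|z^*-x^*\|_1\leq m\,(2m\Delta+1)^m .
\end{equation}
With another norm, their argument gives $m(2m+1)^mD$, see~\cite{LPSX20,KX}.
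With the Euclidean Steinitz bound of the recent preprint~\cite{OAI} it gives
$O(\sqrt m\,\Delta)^m$. Lee et al.~\cite{LPSX21} proved a bound that is
polynomial in $m$ and $D$, but not linear in $D$. For programs without upper
bounds, Aliev et al.~\cite{AAJO} bound the Euclidean distance by
$\sqrt{\det AA^T}-1$, and Kuhlmann and Xu~\cite{KX} obtain sharp results for
$m\leq2$.

\medskip\noindent
For fixed $m$, the order $\Delta^m$ in \eqref{eq:ew} is attained. For the
knapsack problem, where $m=1$, it is known that so large a distance cannot be
spread over many columns. Chen et al.~\cite{CLMZ} and Jin~\cite{JinL0} showed
with additive combinatorics that only $\widetilde O(\sqrt\Delta)$ different item
weights have to be exchanged. Refinements that account for multiplicities are
behind the near-quadratic knapsack algorithms of Bringmann~\cite{Bri} and
Jin~\cite{Jin}. We determine how the distance can be spread for every $m$, with
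no logarithmic loss.

\subsection{Contributions of this paper}

For each vector $a$ that occurs as a column of $A$, let
\[
  d(a)=\sum_{i\,:\,a_i=a}|z^*_i-x^*_i| .
\]
We sort these numbers as $d_1\geq d_2\geq\cdots$ and call the result the
\emph{profile} of $z^*-x^*$. If $A$ has no repeated columns, the profile lists
the absolute values of the entries of $z^*-x^*$. Inequality \eqref{eq:ew} bounds
$\sum_jd_j$. Our main result allows the $j$-th term to be counted $j$ times.

\begin{theorem}\label{thm:main}
The profile of $z^*-x^*$ satisfies
\[
  \sum_{j\geq1} j\cdot d_j\ \leq\ O(m^{30})\cdot D .
\]
\end{theorem}

\noindent
All constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ are absolute. We obtain
the following from this theorem and from matching examples.

\begin{enumerate}[a)]
\item\label{it:supp} The vectors $z^*$ and $x^*$ differ on at most
  $O(m^{15})\sqrt D$ different columns. For fixed $m$ this is of order
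  $\Delta^{m/2}$, whereas \eqref{eq:ew} gives the order $\Delta^m$.
\item\label{it:mu} Suppose that $\sum_{i:a_i=a}u_i\leq\mu$ for each column
  vector $a$. Then
  \[
    \|z^*-x^*\|_1\leq O(m^{15})\sqrt{\mu D}.
  \]
  For $0/1$ programs without repeated columns this replaces \eqref{eq:ew} by
  $O(m^{m/4+15})\,\Delta^{m/2}$. The integrality gap bound of~\cite{EW} improves
  in the same way.
\item\label{it:tight} Any positive integers $d_1\geq\dots\geq d_k$ with
  $\sum_jjd_j<\Delta^m$ are the contributions of $k$ columns in some program
  \eqref{eq:ip}. For fixed $m$, Theorem~\ref{thm:main} thus describes the
  possible profiles up to a constant factor, and \ref{it:supp}) and
  \ref{it:mu}) have the optimal order in $\Delta$ and in $\mu<\Delta^m$. In terms
  of $D$, the bounds are optimal up to a polynomial in $m$.
\end{enumerate}

\noindent
We do not determine the best polynomial. The exponent $30$ has not been
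optimized, and it cannot be less than $2$. Remark~\ref{rem:open} relates this
gap to an open problem.

\subsection{Zero-sum free sequences}

A \emph{sequence} is a finite list of elements of an abelian group. The order is
irrelevant, and repeated elements count as different members. We write
$T\subseteq S$ for subsequences, $\sigma(S)$ for the sum of $S$, $\gen S$ for the
group generated by $S$, and $\Sigma(S)=\{\sigma(X):X\subseteq S\}$. The sequence
is \emph{zero-sum free} if no nonempty subsequence has sum zero. For a subgroup
$\Lambda$, the sequence $S/\Lambda$ is the image of $S$ in the quotient.

Quotients may have torsion, so we denote by $\bar x$ the image of $x\in\gen S$
in the real vector space $\gen S\otimes\R$. In $\Z^m$ we omit the bar. The
dimension of this space is the \emph{rank} $\rk S$, and all our sequences have
rank at most $m$. Let
\[
  K(S)=\conv\big(\{0\}\cup\{\pm\bar v:v\in S\}\big).
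\]
A \emph{basis} of $S$ is a subsequence $B$ whose image $\bar B$ is a basis of
$\gen S\otimes\R$. Its \emph{index} is $[\gen S:\gen B]$. The largest index of a
basis is denoted by $\delta(S)$, and a basis that attains it is called
\emph{maximum}. In rank zero the basis is empty and $\delta(S)=|\gen S|$.
Theorem~\ref{thm:main} will follow from the next statement.

\begin{theorem}\label{thm:zs}
Let $S\subseteq V$ be sequences in $\Z^m$ such that $S$ is zero-sum free and
$\sigma(S)\in mK(V)$. Let $s_1\geq s_2\geq\cdots$ be the multiplicities of the
different vectors in $S$. Then $\sum_j js_j\leq O(m^{30})\,\delta(V)$.
\end{theorem}

This is a lattice counterpart of the theorem of Szemer\'edi~\cite{Sze} and
Olson~\cite{Ols} that a zero-sum free set in an abelian group of order $q$ has
$O(\sqrt q)$ elements. The Steinitz lemma is not used. In
Section~\ref{sec:fill} we find a short subsequence whose subset sums contain all
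points of a lattice in some region. The more different vectors are available,
the fewer members this takes. In Section~\ref{sec:zs} we use such subsequences
to repair the error made in rounding a fractional zero sum. Rounding followed by
a repair from a reserve is a known scheme. It is used in fixed dimension by
Conlon, Fox and Pham~\cite{CFP} and by Chen et al.~\cite{CHMZ,CMZ}. Here we have
to carry it out for arbitrary sequences, with a loss that is polynomial in $m$
and independent of $D$.

\begin{lemma}\label{lem:basic}
Let $S$ be a sequence.
\begin{enumerate}[i)]
\item\label{b:cramer} If $B$ is a basis of $S$ of index $q$, then the
  coordinates of each point of $K(S)$ with respect to $\bar B$ have absolute
  value at most $\delta(S)/q$.
\item\label{b:prod} Let $T\subseteq S$ and $\Lambda=\gen T$. A basis $B$ of $T$
  and a basis $B'$ of $S/\Lambda$ together form a basis of $S$, and the indices
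  multiply. In particular, $\delta(T)\,\delta(S/\Lambda)\leq\delta(S)$.
\item\label{b:round} For each $\xi\in[0,1]^S$ there is an $X\subseteq S$ with
  $\sum_v\xi_v\bar v-\overline{\sigma(X)}\in mK(S)$ and
  $|X|\geq\sum_v\xi_v-m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The index of a basis is proportional to the absolute value of its determinant,
so \ref{b:cramer}) is Cramer's rule. For \ref{b:prod}), the group
$\Lambda+\gen{B'}$ is a direct sum and lies between $\gen{B\cup B'}$ and
$\gen S$. The two steps of this chain have the indices of $B$ and of $B'$. For
\ref{b:round}), take a vertex of
$\{\eta\in[0,1]^S:\sum\eta_v\bar v=\sum\xi_v\bar v\}$ that maximizes
$\sum\eta_v$. At most $m$ of its entries are fractional. Let
$X=\{v:\eta_v=1\}$.
\end{proof}

We need one result from the literature. It is the main step in the bound of
Averkov and Schymura on the number of columns of a matrix with bounded minors.

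\begin{lemma}[{\cite[Sections 2 and 3]{AS}}]\label{lem:as}
There is a number $h=O(m^4)$ with the following property. If $U$ is a sequence
in $\Z^m$ and $B$ is a maximum basis of $U$, then each coset of $\gen B$
contains at most $h$ different vectors of $U$.
\end{lemma}

\section{Filling a lattice with subset sums}\label{sec:fill}

We begin with finite groups. The following argument goes back to Erd\H{o}s and
Heilbronn~\cite{EH} and Olson~\cite{Ols}.

\begin{lemma}\label{lem:finite}
Let $\Gamma$ be an abelian group of order $q$, generated by a set $U$ of at
least $\kappa\geq1$ elements. For each $Y\subseteq\Gamma$ there is a $v\in U$
with $|Y\triangle(Y+v)|\geq\frac17\min\{|Y|,\,q-|Y|,\,\kappa\}$.
\end{lemma}

\begin{proof}
We may assume $1\leq|Y|\leq q/2$. Let $N_t$ be the ball of radius $t$ around $0$
in the word metric of $U\cup-U$. Put $j=\lfloor2|Y|/\kappa\rfloor$ and $t=3j+1$.
If $N_t\neq\Gamma$, there are elements of length $0,3,\dots,3j$. The unit balls
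around them are disjoint subsets of $N_t$, so $|N_t|\geq(j+1)\kappa$. In either
case $|N_t|\geq2|Y|$. Since $\sum_g|Y\cap(Y+g)|=|Y|^2$, some $g\in N_t$ has
$|Y\cap(Y+g)|\leq|Y|/2$, that is, $|Y\triangle(Y+g)|\geq|Y|$. By the triangle
inequality, some $v\in U$ has
$|Y\triangle(Y+v)|\geq|Y|/t\geq\min\{|Y|,\kappa\}/7$.
\end{proof}

In an infinite group we replace cardinality by a slowly decaying weight. Fix a
sequence $T$ of rank $r$, and let $\Lambda=\gen T$ and $\delta=\delta(T)$.
Identify $\Lambda\otimes\R$ with $\R^r$ so that a maximum basis of $T$ becomes
$e_1,\dots,e_r$. Then the determinant of any $r$ members of $T$ has absolute
value at most $1$, and $\|\bar v\|_1\leq m$ for $v\in T$. Consider the
probability density
\[
  f(t)=(2\lambda)^{-r}\exp(-\|t\|_1/\lambda),\qquad\lambda=20m^2,
\]
on $\R^r$. Let $\omega$ be the probability measure on $\Lambda$ for which
$\omega(x)$ is proportional to $f(\bar x)$. It is symmetric, and translation by
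$p$ changes the measure of a set by a factor of at most
$\exp(\|\bar p\|_1/\lambda)$. Call $U\subseteq T$ \emph{large} if $\rk U=r$ and
$\delta(U)>\delta/2$. By Lemma~\ref{lem:basic}\,\ref{b:prod}), a large
subsequence generates $\Lambda$.

\begin{lemma}\label{lem:growth}
One has $\omega(0)\geq1/(2\delta(2\lambda)^m)$. Let $U\subseteq T$ be large, let
$B$ be a maximum basis of $U$, and suppose that $U$ meets at least $\kappa\geq1$
cosets of $\gen B$. For each $X\subseteq\Lambda$ with $\rho=\omega(X)\leq3/4$
there are a $v\in U$ and a sign such that
\[
  \omega\big(X\cup(X\pm v)\big)\geq
  \rho+\Omega(m^{-4})\cdot\min\{\rho,\kappa/\delta\}.
\]
\end{lemma}

\begin{proof}
The \emph{cell} of $x\in\Lambda$ is $\bar x+\bar B[0,1)^r$. Its volume is
$\beta=\delta(U)/\delta\in(\frac12,1]$, and on its closure $f$ is within a
factor $e^{1/20}$ of $f(\bar x)$. The cells of any one coset $\mathcal C$ of
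$\gen B$ tile $\R^r$, so
\[
  e^{-1/20}\leq\beta\sum_{x\in\mathcal C}f(\bar x)\leq e^{1/20}.
\]
For $U=T$ this gives the bound on $\omega(0)$. In general it shows that each of
the $q=\delta(U)$ cosets has measure between $1/(2q)$ and $2/q$. Put
\[
  \partial_v(X)=\sum_{x\in\Lambda}\omega(x)\,|1_X(x+v)-1_X(x)|
  \qquad\text{and}\qquad\partial=\max_{v\in U}\partial_v(X).
\]

We first show that there is a union $Y$ of cosets of $\gen B$ with
\begin{equation}\label{eq:close}
  \eta:=\omega(X\triangle Y)\leq100\,m^4\,\partial .
\end{equation}
If $r=0$, take $Y=X$. Otherwise we use the standard path argument for product
measures. Fix a coset $\mathcal C$, let $E$ be the union of the cells of
$X\cap\mathcal C$, and let $\alpha=\int_Ef$. Draw two independent points with
density $f$, and walk from the first to the second by changing one coordinate at
a time. With probability $2\alpha(1-\alpha)\geq\min\{\alpha,1-\alpha\}$, exactly
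one of the two points lies in $E$. The walk then almost surely crosses a facet
$\mathcal F$ between the cells of $x$ and $x+v$, for some $x\in\mathcal C$ and
$v\in B$ with $1_X(x)\neq1_X(x+v)$.

On the $i$-th segment of the walk, the $r-1$ constant coordinates are
independent with density $e^{-|t|/\lambda}/(2\lambda)$. Independently of them,
the $i$-th coordinate passes a given value $t$ with probability at most
$e^{-|t|/\lambda}$. The projection of $\mathcal F$ along $e_i$ has volume
$|\det(e_i,\bar B\setminus\bar v)|\leq1$. Hence this segment meets $\mathcal F$
with probability at most
$2\lambda\max_{\mathcal F}f\leq2\lambda e^{1/20}f(\bar x)$. Summing over
segments and facets gives
\[
  \min\{\alpha,1-\alpha\}\leq2\lambda m\,e^{1/20}
  \sum_{v\in B}\sum_{x\in\mathcal C}f(\bar x)\,|1_X(x+v)-1_X(x)| .
\]
The integral of $f$ over the cell of $x$ is at least
$\frac12e^{-1/20}f(\bar x)$, and $4e^{1/10}<5$. Therefore
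\[
  \min\{\omega(\mathcal C\cap X),\,\omega(\mathcal C\setminus X)\}\leq5\lambda m
  \sum_{v\in B}\sum_{x\in\mathcal C}\omega(x)\,|1_X(x+v)-1_X(x)| .
\]
Let $Y$ be the union of the cosets in which $X$ has more than half of the
measure. Summing over all cosets yields \eqref{eq:close}.

Now apply Lemma~\ref{lem:finite} to the images of $U$ and $Y$ in
$\Lambda/\gen B$. By the bounds on the measures of the cosets, some $v\in U$
satisfies
\[
  \tfrac1{28}\min\{\omega(Y),\,1-\omega(Y),\,\kappa/\delta\}
  \leq\partial_v(Y)\leq\partial_v(X)+3\eta .
\]
Thus $\min\{\rho,1-\rho,\kappa/\delta\}\leq28\partial+85\eta=O(m^4)\,\partial$.
The claim follows, because $1-\rho\geq\rho/3$ and, for each $v\in U$,
\[
  \partial_v(X)\leq\omega\big((X-v)\setminus X\big)
  +2\,\omega\big((X+v)\setminus X\big).\qedhere
\]
\end{proof}

From now on $P$ denotes $m^7$ times a sufficiently large absolute constant. In
particular $P\geq2m$ and $P\geq h$. A \emph{layer of strength $\tau$} is a
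nonempty sequence $T$ of nonzero elements, together with pairwise disjoint
subsequences $Q,B_1,\dots,B_s$, such that the following holds.
\begin{itemize}
\item[(L1)] $|Q|\leq P\,\delta(T)$.
\item[(L2)] Each $p\in\gen T$ with
  $\bar p\in\frac12\overline{\sigma(Q)}+mK(T)$ belongs to $\Sigma(Q)$.
\item[(L3)] $B_1,\dots,B_s$ are bases of $T$ whose indices add up to at least
  $\tau$.
\end{itemize}
In rank zero, (L3) is met by repeating the empty basis.

Let $S$ be a sequence and let $D$ be any number with $\delta(S)\leq D$. A
\emph{price} assigns to each nonempty $U\subseteq S$ a number $\kappa(U)$ such
that $1\leq\kappa(U)\leq\sqrt D$, $\kappa$ is monotone under inclusion, and $U$
meets at least $\kappa(U)$ cosets of $\gen B$ for every maximum basis $B$ of
$U$. In particular $\kappa(U)\leq\delta(U)$. The constant $1$ is always a price.
The \emph{cost} of an ordering $v_1,\dots,v_N$ of $S$ is
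$\sum_{t=1}^N\kappa(v_t,\dots,v_N)$.

\begin{lemma}\label{lem:layer}
Let $S$ be a sequence of nonzero elements with $\delta(S)\leq D$, let $\kappa$
be a price, and let $\tau\geq PD$. If every ordering of $S$ costs at least
$2m^2\tau$, then $S$ contains a layer of strength $\tau$.
\end{lemma}

\begin{proof}
We remove members from $S$ one by one. At any time, $U$ denotes the sequence
that is left, and the next removal costs $\kappa(U)$. While $U$ is nonempty, we
make an \emph{attempt} to build a layer. It sets $T=U$, defines $\delta$ and
$\omega$ for this $T$ as above, and has three stages.
\begin{enumerate}[1.]
\item Start with $X=\{0\}$. While $\omega(X)\leq3/4$, apply
  Lemma~\ref{lem:growth} with $\kappa=\kappa(U)$, replace $X$ by
  $X\cup(X\pm v)$, and remove $v$ from $U$. Do all this twice, with results $X_1$
  and $X_2$. Let $G$ consist of the removed members, and let $G^-$ consist of
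  those used with a minus sign.
\item Remove a maximum basis of the current $U$, and do this $2|G|$ times. Let
  $H$ be the union of these bases, and put $Q=G\cup H$.
\item Remove maximum bases $B_1,B_2,\dots$ of the current $U$ until their
  indices in $\gen T$ add up to at least $\tau$.
\end{enumerate}
The attempt \emph{fails} if $U$ is not large when a step of stage 1 or 2 is due,
or if $\rk U<\rk T$ when a step of stage 3 is due. Since $T$ has nonzero
members, the empty sequence is not large. A failed attempt has removed at least
one member.

\emph{The size and cost of $Q$.} In a step of stage 1, either $\omega(X)$ grows
by a factor $1+\Omega(m^{-4})$, or it grows by the amount
$\Omega(m^{-4})\kappa(U)/\delta$. By the bound on $\omega(0)$, there are
$O(m^4\log\delta+m^6)$ steps of the first kind, and each costs at most
$\min\{\delta,\sqrt D\}$. The steps of the second kind cost $O(m^4\delta)$ in
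total, and each costs at least $1$. Hence $|G|=O(m^6\delta)$ and
$|Q|\leq(2m+1)|G|\leq P\delta$. As $\kappa$ is monotone, stage 2 costs at most
$2m$ times as much as stage 1. Whether or not they are completed, the two stages
thus cost
\begin{equation}\label{eq:cost}
  O\big(m^7\delta+m^5\sqrt D\log D\big).
\end{equation}

\emph{A completed attempt yields a layer.} Only (L2) remains to be checked. If
$p\in\gen T$ and $\bar p\in2mK(T)$, then $\|\bar p\|_1\leq2m^2$ and
$\omega(p-X_2)\geq\frac34e^{-1/10}>\frac14$. So $p-X_2$ meets $X_1$. Since
$X_1+X_2\subseteq\Sigma(G)-\sigma(G^-)$, we get
\begin{equation}\label{eq:window}
  \sigma(G^-)+p\in\Sigma(G)\qquad
  \text{for all }p\in\gen T\text{ with }\bar p\in2mK(T).
\end{equation}
We use $H$ to move this region to the right center. The point
$w=\frac12\overline{\sigma(G)}-\overline{\sigma(G^-)}$ lies in
$\frac12|G|\,K(T)$. Each basis from stage 2 has index more than $\delta/2$, so
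by Lemma~\ref{lem:basic}\,\ref{b:cramer}) it represents $w$ with coefficients of
absolute value at most $|G|$. Averaging the $2|G|$ representations gives
$w=\sum_{v\in H}\xi_v\bar v$ with $|\xi_v|\leq\frac12$. By
Lemma~\ref{lem:basic}\,\ref{b:round}) there is an $H'\subseteq H$ with
\[
  \tfrac12\overline{\sigma(Q)}-\overline{\sigma(G^-)}
  =\sum_{v\in H}\big(\tfrac12+\xi_v\big)\bar v
  \ \in\ \overline{\sigma(H')}+mK(T).
\]
If $p$ is as in (L2), then \eqref{eq:window} applies to
$p-\sigma(H')-\sigma(G^-)$. Hence $p\in\sigma(H')+\Sigma(G)\subseteq\Sigma(Q)$.

\emph{Some attempt is completed.} Otherwise all members are eventually removed,
and this defines an ordering of $S$. At most $m$ attempts lower the rank of $U$.
Each other attempt at least halves $\delta(U)$, and $\delta(U)$ never increases.
So there are at most $m+\log_2D$ attempts, and their values of $\delta$ add up
to at most $(m+2)D$. By \eqref{eq:cost}, stages 1 and 2 cost $O(m^8)D$ over all
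attempts. At most $m$ attempts fail in stage 3. There the removal of a basis
costs at most $m\,\delta(U)$, which is at most $m$ times its index in $\gen T$.
Each failed stage 3 therefore costs at most $m\tau$. The whole ordering costs at
most $O(m^8)D+m^2\tau<2m^2\tau$, a contradiction.
\end{proof}

\section{Finding a zero sum}\label{sec:zs}

In this section $S\subseteq V$ are sequences in $\Z^m$ with
$\sigma(S)\in mK(V)$. One layer may generate only a small subgroup, so we stack
several of them. A \emph{$C$-tower} of height $t$ is a chain of groups
\[
  0=\Lambda_0\subset\Lambda_1\subset\dots\subset\Lambda_t,\qquad
  \Lambda_j=\Lambda_{j-1}+\gen{T_j},\qquad
  T_j\subseteq S\setminus\Lambda_{j-1},
\]
in which $T_j/\Lambda_{j-1}$ is a layer of strength $CD_{j-1}$ for each $j$.
Here $D_j=\delta(V/\Lambda_j)$. The sequences $T_j$ are pairwise disjoint,
because $T_j\subseteq\Lambda_j\setminus\Lambda_{j-1}$. Let $Q_j\subseteq T_j$ be
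the sequence $Q$ of the $j$-th layer and let $F_j\subseteq T_j$ be the union of
its bases. Let $R_j$ be the union of all $Q_i$ and $F_i$ with $i\leq j$.

\begin{lemma}\label{lem:tower}
Consider a $C$-tower of height $t\geq1$, and let $\ell\geq1$. Suppose that
$S\setminus R_t$ can be partitioned into blocks with at most $\ell D_t$ members
each, such that all blocks but at most one have their sum in $\Lambda_t$. If
$C\geq24m\max\{P,\ell\}$, then $S$ is not zero-sum free.
\end{lemma}

\begin{proof}
Let $W_j$ be the linear span of $\Lambda_j$, and let
$Z_j=\sum_{v\in F_1\cup\dots\cup F_j}[-v,v]$. We first show that
\begin{equation}\label{eq:fat}
  K(V)\cap W_j\subseteq\frac1{CD_j}\,Z_j .
\end{equation}
For each $i\leq j$ choose one basis $B^i$ of the $i$-th layer at random, with
probability proportional to its index $q_i$ in $\Lambda_i/\Lambda_{i-1}$. Let
$B'$ be a maximum basis of $V/\Lambda_j$. By
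Lemma~\ref{lem:basic}\,\ref{b:prod}), $B^i\cup\dots\cup B^j\cup B'$ is a basis
of $V/\Lambda_{i-1}$ of index at least $q_iD_j$. Represent a point of
$K(V)\cap W_j$ in the basis $B^1\cup\dots\cup B^j\cup B'$. The coefficients on
$B'$ vanish. By Lemma~\ref{lem:basic}\,\ref{b:cramer}), applied to
$V/\Lambda_{i-1}$, those on $B^i$ have absolute value at most
$D_{i-1}/(q_iD_j)$. The bases of a layer are disjoint, and a given one is chosen
with probability at most $q_i/(CD_{i-1})$. The expected representation proves
\eqref{eq:fat}.

Let $\delta_j=\delta(T_j/\Lambda_{j-1})$, so that $\delta_jD_j\leq D_{j-1}$. At
most $m$ layers have positive rank. A layer of rank zero has $\delta_j\geq2$ and
thus $D_j\leq D_{j-1}/2$. Hence $\sum_{j=1}^t1/D_j\leq m+2$, and the numbers
\[
  \varepsilon_j=\frac14-\frac PC\sum_{i=1}^j\frac1{D_i}
\]
lie in $[\frac18,\frac14]$. We claim that
\begin{equation}\label{eq:fill}
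  \Lambda_j\cap\big(\tfrac12\sigma(R_j)+\varepsilon_jZ_j\big)
  \subseteq\Sigma(R_j),
\end{equation}
and that for $j\geq1$ each of these points is the sum of a nonempty subsequence.

The case $j=0$ is trivial. For $j\geq1$, let $p\in\Lambda_j$ be of the form
$\frac12\sigma(R_j)+\sum_{v\in F_1\cup\dots\cup F_j}\xi_vv$ with
$|\xi_v|\leq\varepsilon_j$. By Lemma~\ref{lem:basic}\,\ref{b:round}) there are
$X\subseteq F_j$ and $e\in mK(F_j)$ with
$\sum_{v\in F_j}(\frac12+\xi_v)v=\sigma(X)+e$. Modulo $W_{j-1}$, the point
$p-\sigma(X)$ equals $\frac12\sigma(Q_j)+e$. By (L2) there is an
$X'\subseteq Q_j$ such that $p'=p-\sigma(X)-\sigma(X')$ lies in
$\Lambda_{j-1}$. We have
\[
  p'=\tfrac12\sigma(R_{j-1})+\sum_{v\in F_1\cup\dots\cup F_{j-1}}\xi_vv+e',
  \qquad e'=e+\tfrac12\sigma(Q_j)-\sigma(X').
\]
The first equation shows $e'\in W_{j-1}$. The second one and (L1) show
$e'\in(m+\frac12|Q_j|)K(V)\subseteq P\delta_jK(V)$. By \eqref{eq:fat},
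\[
  e'\in\frac{P\delta_j}{CD_{j-1}}Z_{j-1}\subseteq\frac P{CD_j}Z_{j-1}
  =(\varepsilon_{j-1}-\varepsilon_j)Z_{j-1}.
\]
So $p'\in\Sigma(R_{j-1})$ by induction, which proves \eqref{eq:fill}. The first
layer has positive rank and its bases have index at most $D_0$, so
$|F_1|\geq C$. For $j=1$ we therefore have $|X|\geq C/4-m>0$. This proves the
claim.

Finally let $E=S\setminus R_t$. Apply Lemma~\ref{lem:basic}\,\ref{b:round}),
with all coefficients equal to $\frac12$, to the block sums that lie in
$\Lambda_t$. We obtain a union $X$ of blocks with $\sigma(X)\in\Lambda_t$ and
$\frac12\sigma(E)-\sigma(X)\in(m+\frac12)\ell D_tK(V)$. Consequently
\[
  -\sigma(X)-\tfrac12\sigma(R_t)
  =\tfrac12\sigma(E)-\sigma(X)-\tfrac12\sigma(S)\ \in\ 2m\ell D_t\,K(V).
\]
This point lies in $W_t$, and by \eqref{eq:fat} it lies in
$(2m\ell/C)Z_t\subseteq\varepsilon_tZ_t$. By the claim, $-\sigma(X)$ is the sum
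of a nonempty subsequence of $R_t$. Together with $X$ it forms a zero sum.
\end{proof}

We use this lemma twice. The first application bounds the length of $S$ and
ignores the multiplicities.

\begin{lemma}\label{lem:length}
Let $P_1=144\,m^5P=O(m^{12})$. If $S$ is zero-sum free, then
$|S|\leq P_1\,\delta(V)$.
\end{lemma}

\begin{proof}
Let $C=24mP$ and $L=2m^2C$, so that $P_1=3m^2L$. We show
$|S|\leq3mL\cdot\rk V\cdot\delta(V)$ by induction on $\rk V$. In rank zero, $S$
is empty. Let $\rk V\geq1$. Take a $C$-tower that cannot be extended, possibly
of height $t=0$, and put $\Lambda=\Lambda_t$. Lemma~\ref{lem:layer}, applied to
$(S\setminus\Lambda)/\Lambda$ with $D=D_t$ and the constant price $1$, gives
\begin{equation}\label{eq:few}
  |S\setminus\Lambda|<LD_t .
\end{equation}

Suppose that $\Lambda$ has the same rank as $V$. Then $t\geq1$, and
$\gen V/\Lambda$ is a finite group of order $D_t$. By the pigeonhole principle
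for partial sums, any $D_t$ members of $S$ contain a nonempty subsequence with
sum in $\Lambda$. Removing such subsequences from $S\setminus R_t$ gives a
partition as in Lemma~\ref{lem:tower} with $\ell=1$, a contradiction. Hence
$S_0=S\cap\Lambda$, which generates $\Lambda$, has smaller rank than $V$.

By linear programming duality,
\[
  \Psi:=\max\Big\{\sum_{v\in S_0}\eta_v:\ \eta\in[0,1]^{S_0},\
  \sum_{v\in S_0}\eta_vv=0\Big\}
  =\min_\phi\sum_{v\in S_0}\max\{0,1-\phi(v)\},
\]
where $\phi$ ranges over the linear functions on the span of $S_0$. An optimal
vertex $\eta$ has at most $m$ fractional entries. Thus $S'=\{v:\eta_v=1\}$
satisfies $\sigma(S')\in mK(S_0)$, and induction applied to $S'\subseteq S_0$
yields
\[
  \Psi\leq m+3mL\,(\rk V-1)\,D_0 .
\]
The minimum is attained at a vertex of the arrangement of the hyperplanes
$\{\phi:\phi(v)=1\}$. So we may take an optimal $\phi$ that equals $1$ on a
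basis $B$ of $S_0$. Extend $\phi$ to the span of $V$ by giving it the value $1$
on a maximum basis $B'$ of $V/\Lambda$. The basis $B\cup B'$ of $V$ has index at
least $D_t$, so $|\phi|\leq mD_0/D_t$ on $K(V)$ by Lemma~\ref{lem:basic}. With
\eqref{eq:few} we conclude that
\[
  |S|=\phi(\sigma(S))+\sum_{v\in S_0}(1-\phi(v))
  +\sum_{v\in S\setminus\Lambda}(1-\phi(v))
  \leq m^2D_0+\Psi+(m+1)LD_0 .
\]
Since $m^2+m+(m+1)L\leq3mL$, the induction is complete.
\end{proof}

The second application needs only one layer, which is cheap to build when $S$
has many different vectors. Lemma~\ref{lem:length} supplies the blocks.

\begin{proof}[Proof of Theorem~\ref{thm:zs}]
Let $D=\delta(V)$, $\ell=P_1+1$, $C=24m\ell$ and $L=2m^2C=O(m^{15})$. We assume
$\sum_jjs_j\geq3L^2D$ and derive a contradiction.

Let $k(U)$ be the number of different vectors in $U\subseteq S$. By
Lemma~\ref{lem:as},
\[
  \kappa(U)=\max\big\{1,\ \min\{k(U)/h,\sqrt D\}\big\}
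\]
is a price. We show that every ordering $v_1,\dots,v_N$ of $S$ costs at least
$LD$. Let $k_t=k(v_t,\dots,v_N)$, and note that $h\leq L$. If
$k_1>3L\sqrt D$, then $k_t\geq h\sqrt D$ for the first $\lceil L\sqrt D\rceil$
values of $t$, and each of them contributes $\sqrt D$ to the cost. Otherwise
each $t$ contributes at least $k_t/(3L)$. In this case, number the different
vectors in the reverse order of their last occurrence. If $v_t$ has number $j$,
then $k_t\geq j$. By the rearrangement inequality,
$\sum_tk_t\geq\sum_jjs_j\geq3L^2D$, and again the cost is at least $LD$.

Lemma~\ref{lem:layer} now gives a $C$-tower of height $1$. Let $\Lambda'$ be the
intersection of $\gen V$ with the linear span of $\Lambda_1$, and let
$q=[\Lambda':\Lambda_1]$. The group $\gen V/\Lambda'$ is torsion-free, so it
embeds in $\Z^m$, and $\delta(V/\Lambda')=D_1/q$. Modulo $\Lambda'$, split
$S\setminus R_1$ into minimal nonempty zero-sum \emph{pieces} and a zero-sum
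free \emph{rest}. We apply Lemma~\ref{lem:length} in this quotient. The sum of
the rest is the image of $\sigma(S)$, which lies in $mK(V/\Lambda')$. A piece
with one member deleted is zero-sum free and has its sum in $K(V/\Lambda')$.
Hence the rest and each piece have at most $\ell D_1/q$ members.

The sums of the pieces lie in $\Lambda'$. Among any $q$ pieces, some nonempty
collection therefore has its total sum in $\Lambda_1$. Merge such collections
into blocks until fewer than $q$ pieces are left. These and the rest form one
last block. Every block has at most $\ell D_1$ members, so by
Lemma~\ref{lem:tower} the sequence $S$ is not zero-sum free.
\end{proof}

\section{Proximity for the profile}

The passage from integer programs to zero sums is that of Eisenbrand and
Weismantel~\cite{EW}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $i$, put $\lfloor|z_i^*-x_i^*|\rfloor$ copies of
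$\sign(z_i^*-x_i^*)\,a_i$ into a sequence $S$. Let $V$ consist of $S$ and the
columns of $A$. Then $\delta(V)\leq D$. Since $A(z^*-x^*)=0$ and $x^*$ has at
most $m$ fractional entries, $\sigma(S)\in mK(V)$.

A nonempty zero-sum subsequence of $S$ would give a nonzero $y\in\Z^n$ with
$Ay=0$ and with each $y_i$ between $0$ and $z_i^*-x_i^*$. Then $x^*+y$ and
$z^*-y$ satisfy the constraints of the relaxation. The optimality of $x^*$ gives
$c^Ty\leq0$. So $z^*-y$ is an optimal integer solution that is closer to $x^*$
than $z^*$, which is impossible. Thus $S$ is zero-sum free.

Let $v_j$ be the vector with multiplicity $s_j$ in $S$. Give different labels
from $\{1,\dots,m\}$ to the column vectors that belong to a fractional entry of
$x^*$. Every other column vector $a$ with $d(a)>0$ equals $v_j$ or $-v_j$ for
some $j$, and receives the label $m+2j-1$ or $m+2j$ accordingly. Among all ways
to assign different positive integer labels, the sorted order minimizes the sum
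of the $d(a)$ weighted by their labels. Hence
\[
  \sum_jjd_j\leq m^2+\sum_j(m+2j)s_j=m^2+m|S|+2\sum_jjs_j .
\]
By Lemma~\ref{lem:length} and Theorem~\ref{thm:zs}, this is $O(m^{30})D$.
\end{proof}

\subsection{Small upper bounds and integrality gaps}

Write $\Phi=\sum_jjd_j$. All but at most $m$ of the nonzero $d_j$ are at least
$1$, and $d_k\geq1$ implies $k^2/2\leq\Phi$. So at most $m+\sqrt{2\Phi}$ of the
$d_j$ are nonzero, which is result~\ref{it:supp}). Under the assumption of
\ref{it:mu}) we have $d_j\leq\mu$ for all $j$, and therefore
\[
  \|z^*-x^*\|_1^2\leq2\sum_jd_j\,(d_1+\dots+d_j)\leq2\mu\,\Phi .
\]
This proves \ref{it:mu}). It also bounds the absolute integrality gap:
\begin{equation}\label{eq:gap}
  c^T(x^*-z^*)\leq\|c\|_\infty\cdot O(m^{15})\sqrt{\mu D}.
\end{equation}

\section{Tightness of the bounds}

It remains to show result~\ref{it:tight}). The examples are knapsack problems
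with item weights $1,\dots,k$, written in base $\Delta$.

\begin{theorem}\label{thm:lower}
Let $d_1\geq\dots\geq d_k\geq1$ be integers with $M=\sum_jjd_j<\Delta^m$. There
is a program \eqref{eq:ip} with $m$ rows, pairwise different columns, entries
bounded by $\Delta$, $\|u\|_\infty=d_1$ and $\|c\|_\infty=1$, for which $x^*$
and $z^*$ are unique and
\[
  z_j^*-x_j^*=d_j\quad(j=1,\dots,k),\qquad c^T(x^*-z^*)=d_1+\dots+d_k .
\]
\end{theorem}

\begin{proof}
Let $\phi(w)=\sum_{i=1}^m\Delta^{i-1}w_i$. For $0\leq j\leq k$ we have
$j(j+1)/2\leq M<\Delta^m$, so there is a $w^j\in\{0,\dots,\Delta-1\}^m$ with
$\phi(w^j)=j(j+1)/2$. Put $a_j=w^j-w^{j-1}$, so that $\phi(a_j)=j$. Let
$g_i=\Delta e_i-e_{i+1}$ for $i<m$ and $g_m=\Delta e_m$. The $g_i$ are linearly
independent, with $\phi(g_i)=0$ for $i<m$ and $\phi(g_m)=\Delta^m$. In
particular, all these vectors are different. With $b=\sum_jd_ja_j$, consider
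\[
  \max\Big\{-\sum_jx_j:\ \sum_jx_ja_j+\sum_iy_ig_i=b,\quad
  0\leq x_j\leq d_j,\quad0\leq y_i\leq d_1\Big\}.
\]
Applying $\phi$ gives $\sum_jjx_j+\Delta^my_m=M$. An integer solution thus has
$y_m=0$, then $x_j=d_j$ for all $j$, and then $y=0$. This point is feasible.

With $d_{k+1}=0$ we have $b=\sum_j(d_j-d_{j+1})w^j$, so
$0\leq b_i\leq(\Delta-1)d_1$. For $x=0$ the equations read
$y_i=(b_i+y_{i-1})/\Delta$, where $y_0=0$. By induction, $0\leq y_i\leq d_1$.
This point is the only optimal solution of the relaxation, and hence a vertex.
\end{proof}

For $1\leq\mu<\Delta^m$, take $d_1=\dots=d_k=\mu$ with $k$ as large as possible.
Then $3\mu k^2\geq\mu(k+1)(k+2)/2\geq\Delta^m$. So the distance and the
integrality gap are at least $\sqrt{\mu\Delta^m/3}$, and for $\mu=1$ at least
$\sqrt{\Delta^m/3}$ different columns change. For fixed $m$ this matches
\ref{it:supp}), \ref{it:mu}) and \eqref{eq:gap} up to constant factors. For
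$m=1$ the examples have $D=\Delta$. Further equations that fix new variables to
zero do not change $D$. So the same lower bounds hold for every $m$ with $D$ in
place of $\Delta^m$.

\begin{remark}\label{rem:open}
Adding a new variable $x'$ together with the equation $x'=x_i$ leaves $D$
unchanged. Apply this $m-1$ times to the variable $x_1$ of the one-row example
with $k=1$ and $d_1=D-1$. The resulting program has
$\sum_jjd_j\geq\binom{m+1}{2}(D-1)$. It is natural to ask whether the factor
$O(m^2)$ suffices in Theorems~\ref{thm:main} and~\ref{thm:zs}. We cannot prove
this. If one copies any variable $m$ times in the same way, such a factor in
Theorem~\ref{thm:zs} gives $\|z^*-x^*\|_\infty=O(D)$. Whether the
$\ell_\infty$-distance can be bounded independently of $m$ is an open problem,
see~\cite{KX}.
\end{remark}

\end{document}
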